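\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand\cL{\mathcal L}
\newcommand{\Tp}[1]{(T^{#1}_{d,n})^+}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{const}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{\textsc{A Tropical Steinitz Theorem and\\ Positive Matrices of Rank Four}}
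\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the positive part of the tropical determinantal variety in rank $4$: an integer matrix belongs to it if and only if its tropical convex hull embeds in $\RR^3$ and an explicit system of difference inequalities is solvable.
The main step is a tropical Steinitz theorem, stating that every tropical polytope which is a $3$-manifold without boundary is the tropicalization of a $3$-dimensional polytope.
For matrices with bounded entries the criterion can be tested in polynomial time, while in every higher rank the problem is hard for the existential theory of the reals.
We also determine all sizes and ranks for which the minors are positive-tropical generators.
\end{abstract}

\section{Introduction}

A matrix of rank $r$ with positive entries records the slacks of finitely many points in the inequalities of an $(r-1)$-dimensional polytope containing them. When such a configuration degenerates, the orders of magnitude of the slacks form a tropical matrix. The matrices arising in this way make up the \emph{positive part} $\Tp{r}$ of the tropical determinantal variety. Brandenburg, Loho and Sinn \cite{BLS} began the systematic study of this set. They look for combinatorial criteria for membership, and they ask when the minors are \emph{positive-tropical generators}, that is, when positivity can be tested one minor at a time.

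They answer these questions for square matrices of corank $1$ and in rank $2$, where a matrix is positive exactly if its tropical convex hull is a path (see also \cite{Ard,ACY}). In rank $3$ they give necessary conditions. Without the sign condition, rank $3$ already contains the representability problem for matroids \cite{DSS}. For Grassmannians, positivity is known to remove such obstructions \cite{SW21,ALS}, and Early and Lam \cite{EL} model the positive tropical Grassmannian of $3$-planes by planar complexes. In rank $4$, the closest result we know is due to Fang et al.\ \cite{Fang}. They deduce from Steinitz's theorem that the zero pattern of a nonnegative matrix of rank at most $4$ can be realized over $\QQ$.

Our main result is a complete criterion in rank $4$ (Theorem~\ref{th:main}). An integer matrix lies in $\Tp4$ if and only if its tropical convex hull embeds in $\RR^3$ and the lattice points of this hull admit a \emph{grading}. A grading is a solution of a system of difference inequalities, and its existence does not follow from the embedding (Example~\ref{ex:flaps}). Both conditions can be tested in time polynomial in $d$, $n$ and the largest absolute value of an entry (Corollary~\ref{cor:algorithm}). When they hold, there is a positive lift over $\QQ(t)$. In particular, the complex and the real notion of positivity agree in rank $4$. This was stated for all ranks in \cite{BLS}, but the proof has a gap \cite[Remark~2.4]{ACY}.

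The criterion rests on a tropical version of Steinitz's theorem (Theorem~\ref{th:steinitz}). If a tropical polytope, whose generators may have infinite coordinates, meets the tropical torus in a $3$-manifold without boundary, then it is the tropicalization of a $3$-dimensional polytope. For fans this is the classical theorem. In general the manifold carries a different $3$-polytope at each of its vertices, and all of them have to be realized by a single polytope over $\QQ(t)$. We use Steinitz's $\Delta Y$-reductions and show that each of them is governed by a subtraction-free exchange relation. This relation plays the role that the $3$-term Pl\"ucker relations play in \cite{SW21,ALS}. To treat arbitrary matrices, we extend their tropical convex hulls to such manifolds by an explicit construction.

Rank $4$ is the last rank in which this works. For $r\ge5$, Richter-Gebert's universality theorem \cite{RG} makes membership in $\Tp r$ hard for the existential theory of the reals, even for $0/1$-matrices (Proposition~\ref{prop:higher}). Finally, we show that the minors are positive-tropical generators precisely if $r\le2$, or $d=n=r+1$, or $r=3$ and $\min(d,n)=4$ (Theorem~\ref{th:minors}). This completes Table~1 of \cite{BLS}. It also answers their question whether a tropical basis can fail to be a set of positive-tropical generators.

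\medskip

In Section~\ref{sec:prelim} we describe tropical polytopes through their local patterns and recall what we need about slack matrices. Section~\ref{sec:steinitz} proves the tropical Steinitz theorem, and Section~\ref{sec:rank4} the criterion in rank $4$. Section~\ref{sec:higher} treats higher ranks and the minors. Three routine proofs are deferred to Appendix~\ref{sec:appendix}.

\section{Positivity and tropical polytopes}\label{sec:prelim}

In this section, we fix the notion of positivity and attach a finite lattice to each integer point of a tropical polytope. We then single out the matrices for which all these lattices are face lattices of polytopes.

\subsection{Positive lifts}

Let $\mathcal C$ and $\mathcal R$ be the fields of complex and real Puiseux series in $t$, with valuation $\val$ and leading coefficient $\lc$. We order $\mathcal R$ and its subfield $\QQ(t)$ by the sign of $\lc$. A \emph{tropical matrix} is a matrix $A=(a_{ij})\in(\ZZ\cup\{\infty\})^{d\times n}$ with a finite entry in every row and every column. It is an \emph{integer matrix} if all entries are finite. A \emph{lift} of $A$ is a matrix $\tilde A$ over $\mathcal C$ with $\val\tilde A=A$. The lift is \emph{positive} if all its nonzero entries have positive real leading coefficients.

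The positive part $\Tp r\subseteq\RR^{d\times n}$ is the closure of the set of finite rational matrices with a positive lift of rank at most $r$. The \emph{really positive part} is defined in the same way with lifts over $\mathcal R$. Both are rational polyhedral fans, and their rational points have lifts of the respective kind \cite{SW05,JSY22}. Hence both are determined by their integer points.

\subsection{Patterns}

Write $\one$ for the all-ones vector, $e_S$ for the indicator vector of a set $S$, and $(A\odot c)_i=\min_j(a_{ij}+c_j)$. For a tropical matrix $A$ put
\[
\Lambda(A)=\{A\odot c\mid c\in\ZZ^n\}\subseteq\ZZ^d,\qquad X(A)=\{A\odot c\mid c\in\RR^n\}/\RR\one .
\]
Thus $X(A)$ is the part of the tropical convex hull of the columns that lies in $\RR^d/\RR\one$. It is compact if $A$ is an integer matrix. Like every nonempty tropically convex set, it is contractible \cite{DS}. We order $\Lambda(A)$ coordinatewise, and intervals refer to this order.

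A \emph{scaling} of $A$ is a pair $(x,y)\in\ZZ^d\times\ZZ^n$ such that the matrix $(a_{ij}-x_i-y_j)$ is nonnegative and has a zero in every row and column. Its \emph{pattern} $Z_x$ is the $0/1$-matrix with a $1$ at each of these zeros. We write $Z_\infty$ for the $0/1$-matrix with a $1$ at each finite entry of $A$.

For a $0/1$-matrix $Z$ without zero rows or columns, let $\cL(Z)$ be the lattice of all intersections of the sets $\{i\mid Z_{ij}=0\}$. Its least element is $\emptyset$ and its greatest element is $[d]$. Transposing $Z$ dualizes the lattice. Appending a \emph{Boolean sum} (entrywise maximum) of rows or of columns does not change it up to isomorphism.

\begin{lemma}\label{lem:triangulation}
The map $(x,y)\mapsto x$ is a bijection from the scalings of $A$ to $\Lambda(A)$, and
\[
[x,x+\one]=\{x+e_S\mid S\in\cL(Z_x)\}.
\]
The space $X(A)$ is a simplicial complex with vertex set $\Lambda(A)/\ZZ\one$, whose simplices are the chains $x_0<\dots<x_k<x_0+\one$. In particular, the link of $x$ is the order complex of the proper part of $\cL(Z_x)$.
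\end{lemma}

This is the standard triangulation of \cite{JSY07}. A proof is given in Appendix~\ref{sec:appendix}.

\subsection{Slack matrices and Steinitz matrices}

A \emph{slack matrix of rank $k$} over an ordered field is a matrix $(\ell_i(p_j))$ without zero rows or columns, where
\[
C=\cone(p_1,\dots,p_n)=\{p\mid \ell_i(p)\ge0\text{ for all }i\}
\]
is a pointed full-dimensional cone in $k$-space. So $C$ is the cone over a $(k-1)$-polytope, and we allow redundant generators and inequalities. Equivalently, the columns generate the cone of all nonnegative vectors in their $k$-dimensional span. If $Z$ is the support of this matrix, then $\cL(Z)$ is anti-isomorphic to the face lattice of $C$. The following facts are well known (compare \cite{Dob,GMTW}), and we prove them in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:slack}
Let $Z$ be a $0/1$-matrix without zero rows or columns.
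\begin{enumerate}
\item[(a)] If $C$ is generated by the columns of a nonnegative matrix with support $Z$, then $S\mapsto\{p\in C\mid p_i=0\text{ for }i\in S\}$ is an order-reversing embedding of $\cL(Z)$ in the face lattice of $C$.
\item[(b)] Suppose $\cL(Z)$ is graded of length $k$ and all its intervals of length $2$ have four elements. Then every nonnegative matrix of rank at most $k$ with support $Z$ is a slack matrix of rank $k$.
\item[(c)] If $\cL(Z)$ is the face lattice of a $(k-1)$-polytope, then $Z$ is the support of a real slack matrix of rank $k$.
\end{enumerate}
\end{lemma}

\begin{definition}
A tropical matrix $A$ is a \emph{Steinitz matrix of rank $k$} if $\cL(Z_x)$ is the face lattice of a $(k-1)$-polytope for every $x\in\Lambda(A)$. If no rank is mentioned, we mean $k=4$.
\end{definition}

This notion is invariant under transposition. We use two classical results of Steinitz \cite{SR}, \cite[Lecture~4]{Zie}.
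\begin{itemize}
\item[(S1)] A finite lattice whose proper part has order complex homeomorphic to $S^2$ is the face lattice of a $3$-polytope. (Such a lattice describes a regular cell decomposition of $S^2$ in which any two closed cells meet in a common face or not at all.)
\item[(S2)] Every combinatorial type of $3$-polytope can be reduced to the tetrahedron by finitely many moves of two kinds: delete a vertex of degree $3$ and take the convex hull of the other vertices, or do the same in the polar polytope.
\end{itemize}

\section{A tropical Steinitz theorem}\label{sec:steinitz}

In this section, we prove that a local topological condition characterizes the valuations of slack matrices of $3$-polytopes.

\begin{theorem}[Tropical Steinitz theorem]\label{th:steinitz}
For a tropical matrix $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X(A)$ is a $3$-manifold without boundary.
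\item[(ii)] $A$ is a Steinitz matrix.
\item[(iii)] $A$ is the valuation of a slack matrix of rank $4$ over $\QQ(t)$.
\item[(iv)] $A$ is the valuation of a slack matrix of rank $4$ over $\mathcal R$.
\end{enumerate}
\end{theorem}

In this situation the nonnegative vectors in the column span of the slack matrix form the cone over a $3$-polytope, and $X(A)$ is the tropicalization of its interior. We first identify the combinatorial type of this polytope, and then follow its reduction (S2).

\subsection{The polytope at infinity}

For $S\in\cL(Z_\infty)$ with $S\ne[d]$, let $J_S$ be the set of columns that are infinite on $S$. Let $A_S$ be the submatrix with rows $[d]\setminus S$ and columns $J_S$.

\begin{lemma}\label{lem:infinity}
Let $A$ be a Steinitz matrix of rank $k\le4$. Then $\cL(Z_\infty)$ is the face lattice of a $(k-1)$-polytope. Moreover, each $A_S$ is a Steinitz matrix whose rank is the length of the interval $[S,[d]]$.
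\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, every pattern is an all-ones matrix, so $A$ is finite and the claim is clear. Let $k\ge2$, and let $\Sigma$ be the order complex of the proper part of $\cL(Z_\infty)$.

Let $S$ be a vertex of $\Sigma$, and let $A^S$ be the submatrix with rows $S$ and columns $[n]\setminus J_S$. Both $A_S$ and $A^S$ are tropical matrices, and the lattices of their finite entries are $[S,[d]]$ and $[\emptyset,S]$. Take scalings $(x^1,y^1)$ of $A_S$ and $(x^2,y^2)$ of $A^S$. For large $N$, the vectors $(x^1-N\one,x^2)$ and $(y^1+N\one,y^2)$ form a scaling of $A$ with block diagonal pattern. Its lattice is the product of the lattices of the two blocks. These are therefore face lattices whose lengths add up to $k$. Varying one scaling at a time shows that $A_S$ and $A^S$ are Steinitz matrices of ranks $k_1,k_2\ge1$ with $k_1+k_2=k$. By induction, $[S,[d]]$ and $[\emptyset,S]$ are face lattices of lengths $k_1$ and $k_2$. This proves the second claim for $S\ne\emptyset$, and it shows that every vertex link of $\Sigma$ is a $(k-3)$-sphere. So $\Sigma$ is a closed $(k-2)$-manifold, possibly empty or disconnected.

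We now compute its homology. Represent the points of $X=X(A)$ by vectors with least coordinate $0$. For large $R$, the set $B=\{x\in X\mid\max_ix_i\le R\}$ is compact, nonempty and tropically convex. As $X$ is a contractible $(k-1)$-manifold, duality shows that $X\setminus B$ has the mod $2$ homology of $S^{k-2}$.

The open sets $U_i=\{x\in X\mid x_i>R\}$ cover $X\setminus B$, and their intersections are tropically convex. We may assume that $R$ exceeds all differences of finite entries of $A$. Then $\bigcap_{i\in I}U_i$ is nonempty if and only if some column is infinite on $I$. Indeed, such a column with a very negative coefficient gives a point of the intersection. Conversely, if $A\odot c$ lies in the intersection, then a column attaining its least coordinate must be infinite on $I$. So the nerve of the cover is the simplicial complex generated by the sets $\{i\mid a_{ij}=\infty\}$. It is homotopy equivalent to the poset of their nonempty intersections, that is, to $\Sigma$.

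By the nerve theorem, $\Sigma$ is a closed manifold of dimension $k-2\le2$ with the mod $2$ homology of a sphere. Hence it is a sphere. The first claim now follows from (S1) if $k=4$, and is evident if $k\le3$.
\end{proof}

The \emph{type} of a Steinitz matrix is the polytope $P$ whose face lattice is anti-isomorphic to $\cL(Z_\infty)$. We call the matrix \emph{reduced} if its rows are indexed by the facets $f$ and its columns by the vertices $u$ of $P$, with $a_{fu}=\infty$ exactly if $u\in f$.

\begin{lemma}\label{lem:reduced}
Every Steinitz matrix arises from a reduced one of the same type by successively appending tropical linear combinations of rows or of columns.
\end{lemma}

\begin{proof}
Deleting a column that is a tropical combination of the others changes neither $\Lambda(A)$ nor $\cL(Z_\infty)$. Consider a column $j$ whose infinite entries form the set $S$. It is a finite column of $A_S$, so it is a point $x\in\Lambda(A_S)$.

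If $S$ is a coatom of $\cL(Z_\infty)$, then $A_S$ has rank $1$ by Lemma~\ref{lem:infinity}, and its columns agree up to additive constants. Otherwise the lattice of $A_S$ at $x$ is a face lattice of length at least $2$. Its coatoms intersect in $\emptyset$, and they come from columns other than $j$. So every row of this pattern has a $1$ outside column $j$, which means that column $j$ is a tropical combination of the other columns in $J_S$. Hence we can delete columns until exactly one is left for each coatom. The same argument applies to rows.
\end{proof}

\subsection{Deleting a vertex of degree three}

\begin{lemma}\label{lem:minors}
In every $5\times5$-submatrix of a Steinitz matrix, the least weight of an even permutation equals the least weight of an odd permutation.
\end{lemma}

\begin{proof}
Otherwise the minimum weight is finite and all optimal permutations have the same sign. By duality for the assignment problem, there are integers $x_i,y_j$ for these rows and columns with $x_i+y_j\le a_{ij}$ and with equality along the optimal permutations. Extend $x$ and $y$ by very negative values to all rows and columns, then raise $x$ as far as possible, and then $y$. This gives a scaling, and it leaves the ten original values unchanged. In its pattern, the permutations supported in our submatrix are exactly the optimal ones. So every nonnegative matrix with support $Z_x$ has rank at least $5$, contradicting Lemma~\ref{lem:slack}(c).
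\end{proof}

For the rest of this subsection, let $A$ be a reduced Steinitz matrix whose type $P$ is not a tetrahedron. Let $v$ be a vertex of degree $3$ with neighbours $w_1,w_2,w_3$, and let $f_i$ be the facet at $v$ that misses $w_i$. After adding constants to the rows $f_i$ we may assume $a_{f_iw_i}=0$. Call a vertex \emph{remote} if it is not one of $v,w_1,w_2,w_3$. We need two facts.
\begin{itemize}
\item[(F1)] Every remote vertex lies on a facet that misses $v$, and every facet that misses $v$ has a remote vertex.
\item[(F2)] If a remote vertex $u$ lies on a facet $g\not\ni v$, then $w_i\notin g$ and $u\notin f_i$ for some $i$.
\end{itemize}
Both follow because two facets share at most an edge. Namely, a remote vertex lies on at most one $f_i$. A facet containing all of $w_1,w_2,w_3$ would make $P$ a tetrahedron. Finally, if $u\in f_1\cap g$, then $g$ cannot contain both $w_2$ and $w_3$.

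We also need some linear algebra. In a $4$-dimensional space, suppose that $p_v\ne0$, $\ell_{f_i}(p_v)=0$ and $\ell_{f_i}(p_{w_k})=\delta_{ik}$. Let $\lambda$ be the functional with $\lambda(p_{w_i})=0$ and $\lambda(p_v)=-1$. Every vector satisfies $p=\sum_i\ell_{f_i}(p)p_{w_i}-\lambda(p)p_v$, so for every functional $\ell$,
\begin{equation}\label{eq:identity}
\sum_{i=1}^3\ell(p_{w_i})\,\ell_{f_i}(p)=\ell(p)+\ell(p_v)\,\lambda(p).
\end{equation}
If $C$ is a pointed cone that contains the $p_{w_i}$ and on which the $\ell_{f_i}$ are nonnegative, then $C\cap\ker\lambda=\cone(p_{w_1},p_{w_2},p_{w_3})$. Consequently,
\begin{equation}\label{eq:cut}
C\cap\{\lambda\ge0\}\text{ is generated by the $p_{w_i}$ and the extreme rays of $C$ on which $\lambda>0$.}
\end{equation}
The next lemma shows that the tropicalization of \eqref{eq:identity} holds in $A$, although we do not yet know that $A$ has a lift.

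\begin{lemma}[Exchange relation]\label{lem:exchange}
There are $c_u\in\ZZ\cup\{\infty\}$ for $u\ne v$, finite exactly for the remote vertices, such that for all facets $f$ and all $u\ne v$,
\begin{equation}\label{eq:exchange}
\min_i\,(a_{fw_i}+a_{f_iu})=\min(a_{fu},\;a_{fv}+c_u).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $b_{fu}$. For $u=w_i$ the relation holds with $c_u=\infty$. For remote $u$, choose a facet $g$ with $u\in g$ and $v\notin g$, and put $c_u=b_{gu}-a_{gv}$. This is finite by (F2). The relation is then immediate for $f\in\{f_1,f_2,f_3,g\}$.

For any other $f$, consider the rows $f_1,f_2,f_3,f,g$ and the columns $w_1,w_2,w_3,v,u$. A matrix $(m_{\cdot\cdot})$ that vanishes at the incidences and has $m_{f_iw_i}=1$ has determinant
\[
m_{gv}\sum_im_{fw_i}m_{f_iu}\;-\;m_{gv}m_{fu}\;-\;m_{fv}\sum_im_{gw_i}m_{f_iu}.
\]
Lemma~\ref{lem:minors} gives $a_{gv}+b_{fu}=\min(a_{gv}+a_{fu},\,a_{fv}+b_{gu})$, which is \eqref{eq:exchange}.
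\end{proof}

Let $A'$ be obtained from $A$ by deleting the column $v$ and appending the row $c$. Let $P'$ be the convex hull of the vertices of $P$ other than $v$.

\begin{prop}\label{prop:move}
$A'$ is a Steinitz matrix of type $P'$.
\end{prop}

\begin{proof}
For a real slack matrix of $P$, the identity \eqref{eq:identity} together with (F1) and (F2) shows that $\lambda$ is positive on the remote vertices. By \eqref{eq:cut}, the finite entries of $A'$ form the support of a slack matrix of $P'$. It remains to examine the patterns of $A'$.

Take a scaling of $A'$ with pattern $Z'$ and subtract it from $A'$. Rescale the rows of the column $v$ in the same way, and add a constant so that this column has minimum $0$. We keep the old names for the new entries, which are all nonnegative. Then \eqref{eq:exchange} becomes
\begin{equation}\label{eq:scaled}
\min_i\,(a_{fw_i}+a_{f_iu}-\alpha_i)=\min(a_{fu},\;a_{fv}+c_u-\gamma),
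\end{equation}
where $\alpha_i=a_{f_iw_i}\ge0$ and $\gamma\in\ZZ$. Let $Z$ be the $0/1$-matrix marking the zeros of the rescaled $A$. Write $Z_{\bullet u}$ for its columns, $Z_{f\bullet}$ for its rows without the entry $v$, and $\zeta$ for the last row of $Z'$. The vectors $Z_{\bullet v}$, $Z_{\bullet w_i}$, $Z_{f\bullet}$ and $\zeta$ are all nonzero. Minimizing \eqref{eq:scaled} over $f$ and $u$ therefore gives $\max_i\alpha_i=\max(0,\gamma)$. Note that $Z$ is a pattern of $A$ as soon as it has no zero column.

\emph{Case 1: $\gamma>0$.} Comparing the places where the two sides of \eqref{eq:scaled} equal $-\gamma$, we find
\[
Z_{\bullet v}\,\zeta=\bigvee_{i:\,\alpha_i=\gamma}Z_{\bullet w_i}Z_{f_i\bullet}.
\]
So $Z_{\bullet v}$ is a Boolean sum of columns $Z_{\bullet w_i}$, and $\zeta$ is a Boolean sum of rows $Z_{f_i\bullet}$. Hence $Z$ has no zero column and $\cL(Z')\cong\cL(Z)$.

In the remaining cases $\gamma\le0$ and all $\alpha_i$ vanish. Put $\eta=\zeta$ if $\gamma=0$, and $\eta=0$ if $\gamma<0$. Comparing the zeros in \eqref{eq:scaled} gives
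\begin{equation}\label{eq:boolean}
\bigvee_iZ_{fw_i}Z_{f_iu}=Z_{fu}\vee Z_{fv}\,\eta_u .
\end{equation}

\emph{Case 2: $\gamma\le0$ and $Z$ has a zero column $u$.} Then $\zeta_u=1$, while \eqref{eq:boolean} forces $\eta_u=0$. So $\eta=0$, and every row $Z_{f\bullet}$ is a Boolean sum of the rows $Z_{f_i\bullet}$. On these three rows and $\zeta$, the columns $w_1,w_2,w_3,u$ form an identity matrix. Hence $\cL(Z')$ is the face lattice of a tetrahedron.

\emph{Case 3: $\gamma\le0$ and $Z$ has no zero column.} By Lemma~\ref{lem:slack}(c), $Z$ is the support of a real slack matrix $(\ell_f(p_u))$ of a $4$-dimensional cone $C$. Normalize $\ell_{f_i}(p_{w_i})=1$ and define $\lambda$ as above. Call $u\neq v$ \emph{separated} if $Z_{fu}=0$ and $Z_{fv}=1$ for some $f$. Using this $f$ in \eqref{eq:identity} and \eqref{eq:boolean}, we see that a separated $u$ has $\lambda(p_u)\ge0$, with strict inequality exactly if $\eta_u=1$. Moreover, every extreme ray of $C$ that does not contain $p_v$ is spanned by a separated $p_u$.

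If $\eta=0$, then $C$ is a pyramid with base in $\ker\lambda$. The base is cut out by some $\ell_f$, so $Z_{fw_i}=0$ for all $i$. Then \eqref{eq:boolean} gives $Z_{f\bullet}=0$, which is impossible. Hence $\eta=\zeta$.

If $u$ is not separated, then $Z_{\bullet u}\ge Z_{\bullet v}$. So \eqref{eq:boolean} gives $Z_{\bullet u}=\bigvee_{i\in I}Z_{\bullet w_i}$ with $I=\{i\mid Z_{f_iu}=1\}$. We replace $p_u$ by $\sum_{i\in I}p_{w_i}-\varepsilon\zeta_up_v$ for a small $\varepsilon>0$. This preserves the signs of all $\ell_f(p_u)$, gives $\lambda(p_u)=\varepsilon\zeta_u$, and leaves the $p_{w_i}$ unchanged. Now the functionals $\ell_f,\lambda$ and the vectors $p_u$, $u\ne v$, form a nonnegative matrix with support $Z'$. By \eqref{eq:cut} it is a slack matrix of the cone $C\cap\{\lambda\ge0\}$, which is $4$-dimensional because $\zeta\ne0$.
\end{proof}

\subsection{Lifting}

\begin{proof}[Proof of Theorem~\ref{th:steinitz}]
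A triangulated space is a $3$-manifold without boundary if and only if all vertex links are $2$-spheres. So (i) and (ii) are equivalent by Lemma~\ref{lem:triangulation} and (S1). Clearly (iii) implies (iv).

(ii)$\Rightarrow$(iii). By Lemmas~\ref{lem:infinity} and~\ref{lem:slack}(b), it suffices to find a positive lift of rank at most $4$ over $\QQ(t)$. Tropical combinations of rows or columns lift to positive combinations, so by Lemma~\ref{lem:reduced} we may assume that $A$ is reduced. We use induction on the number of moves (S2) needed for its type $P$. If $P$ is a tetrahedron, then $A$ lifts to a monomial $4\times4$-matrix. Otherwise, after transposing if necessary, the first move deletes a vertex $v$ of degree $3$.

By Proposition~\ref{prop:move} and induction, $A'$ has a positive lift given by vectors $p_u\in\QQ(t)^4$ for $u\ne v$, functionals $\ell_f$, and a functional $\lambda$ for the last row. Normalize $\ell_{f_i}(p_{w_i})=1$. Since $\lambda$ is nonzero and vanishes on the $p_{w_i}$, the functionals $\ell_{f_1},\ell_{f_2},\ell_{f_3},\lambda$ form a basis. Define $p_v$ by $\ell_{f_i}(p_v)=0$ and $\lambda(p_v)=-1$. For a facet $f\not\ni v$, choose a remote vertex $u\in f$. Then \eqref{eq:identity} gives
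\[
\ell_f(p_v)=\frac1{\lambda(p_u)}\sum_i\ell_f(p_{w_i})\,\ell_{f_i}(p_u).
\]
No cancellation occurs on the right. By \eqref{eq:exchange} and $a_{fu}=\infty$, this is a positive element of valuation $a_{fv}$. So we have lifted $A$.

(iv)$\Rightarrow$(i). Substituting $t^N$ for $t$ only dilates $X(A)$, so we may assume that the slack matrix has entries in $\RR((t))$. Take a scaling, and multiply rows and columns by powers of $t$ to make it $(0,0)$. Let $L$ be the column span. Setting $t=0$ maps $L\cap\RR[[t]]^d$ onto a $4$-dimensional space $\bar L\subseteq\RR^d$, and it maps the columns to a nonnegative matrix with support $Z_x$. The sum $p_0$ of the columns has all its coordinates positive and of valuation $0$.

Given a nonnegative $\bar p\in\bar L$, choose a preimage $p$. For a large real number $\kappa$ the vector $p+\kappa tp_0$ is nonnegative, so it is a nonnegative combination of the columns. As there is no cancellation, the coefficients lie in $\RR[[t]]$. Setting $t=0$ shows that $\bar p$ is a nonnegative combination of the reduced columns. So $Z_x$ is the support of a slack matrix of rank $4$, which proves (ii) and hence (i).
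\end{proof}

\section{Rank 4}\label{sec:rank4}

In this section, we characterize $\Tp4$ by deciding which tropical polytopes are contained in a manifold as in Theorem~\ref{th:steinitz}. Throughout, $A$ is an integer matrix, $\Lambda=\Lambda(A)$ and $X=X(A)$. Embeddings are piecewise linear.

\subsection{The criterion}

\begin{definition}
A \emph{grading} of $A$ is a function $\nu\colon\Lambda\to\ZZ$ with $\nu(x+\one)=\nu(x)+4$ such that, for all $x<x'<x+\one$ in $\Lambda$,
\[
\nu(x')-\nu(x)\ge\begin{cases}3&\text{if at least three points of $\Lambda$ lie strictly between $x$ and $x'$,}\\1&\text{otherwise.}\end{cases}
\]
A \emph{rotation system} of $X$ is an embedding of the link of each vertex $x$ in an oriented $2$-sphere $S_x$, subject to the following condition. For each edge $xx'$, some orientation-reversing homeomorphism from a small circle around $x'$ in $S_x$ to a small circle around $x$ in $S_{x'}$ is the identity on the link of the edge.
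\end{definition}

\begin{theorem}[Criterion for positivity in rank $4$]\label{th:main}
For an integer matrix $A\in\ZZ^{d\times n}$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A\in\Tp4$.
\item[(ii)] $A$ has a positive lift of rank at most $4$ over $\QQ(t)$.
\item[(iii)] $X(A)$ embeds in $\RR^3$, and $A$ has a grading.
\item[(iv)] $X(A)$ has a rotation system, and $A$ has a grading.
\item[(v)] $A$ is a submatrix of a Steinitz matrix.
\end{enumerate}
In particular, the positive part and the really positive part coincide in rank $4$.
\end{theorem}

\begin{example}[An embedding is not enough]\label{ex:flaps}
Let
\[
A=\begin{pmatrix}1&0&0&0&1&1\\0&1&0&0&1&1\\0&0&1&0&0&0\\0&0&0&1&0&0\\-1&-1&0&0&1&0\\-1&-1&0&0&0&1\end{pmatrix},
\]
and put $x_0=0$, $x_1=e_{\{1,2\}}$, $x_2=e_{\{1,2,3,4\}}$ and $x_{k+3}=x_k+\one$. The set $\Lambda$ consists of the points $x_k$ and the translates of the six columns. The complex $X$ is the triangle $x_0x_1x_2$ with two further triangles attached along each side, so it embeds in $\RR^3$. For $k=0,1,2$, the point $x_k$ and the columns $2k+1$ and $2k+2$ lie strictly between $x_{k-1}$ and $x_{k+1}$. A grading would satisfy $\nu(x_{k+1})-\nu(x_{k-1})\ge3$, and adding these three inequalities gives $8\ge9$. So $A$ has no positive lift of rank $4$.
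\end{example}

\subsection{Necessity}

\begin{prop}\label{prop:necessity}
If $A$ has a positive lift $\tilde A$ of rank at most $4$ over $\mathcal C$, then $A$ has a grading and $X$ has a rotation system.
\end{prop}

\begin{proof}
After repeating rows we may assume $d\ge4$. Choose a $4$-dimensional subspace $L\subseteq\mathcal C^d$ containing the columns $p_j$ of $\tilde A$, and fix a determinant function on $L$. For $x\in\Lambda$, let $\bar A_x$ be the matrix with entries $\lc(\tilde a_{ij})$ on the support of $Z_x$ and zeros elsewhere. It is real, nonnegative and of rank at most $4$.

Consider an edge $x<x'=x+e_S$. Let $J$ be the set of columns of $\bar A_x$ that vanish on $S$. The scaling at $x'$ is $(x+e_S,\,y-e_{[n]\setminus J})$. Listing the rows outside $S$ and the columns in $J$ first, we therefore have
\begin{equation}\label{eq:blocks}
\bar A_x=\begin{pmatrix}A_1&*\\0&A_2\end{pmatrix},\qquad\bar A_{x'}=\begin{pmatrix}A_1&0\\ *&A_2\end{pmatrix}.
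\end{equation}
The ranks $k_1,k_2\ge1$ of the diagonal blocks satisfy $k_1+k_2\le4$. By Lemma~\ref{lem:slack}(a), the intervals $[x',x+\one]$ and $[x,x']$ embed in the face lattices of the cones $C_1$ and $C_2$ generated by the columns of $A_1$ and $A_2$. In particular, $k_2\ge3$ if three points lie strictly between $x$ and $x'$.

\emph{The grading.} Substitute $t^N$ for $t$ so that $\tilde A$ and $L$ are defined over $\CC((t))$. For $z\in\ZZ^d$, the vectors of $L$ over $\CC((t))$ with valuation at least $z$ form a free $\CC[[t]]$-module $M_z$ of rank $4$. Let $\mu(z)$ be the valuation of the determinant of a basis. Then $\mu(z+\one)=\mu(z)+4$ and $\mu(z+e_S)-\mu(z)=\dim_\CC M_z/M_{z+e_S}$.

Let $z=Nx+me_S$ with $0\le m<N$. For $j\notin J$ the vector $t^{m-Ny_j}p_j$ lies in $M_z$, and its class in $M_z/M_{z+e_S}\subseteq\CC^S$ is column $j$ of $A_2$. Hence $\mu(Nx')-\mu(Nx)\ge Nk_2$, and $\nu(x)=\lfloor\mu(Nx)/N\rfloor$ is a grading.

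\emph{The rotation system.} Let $C_x$ be the cone generated by the columns of $\bar A_x$, multiplied by an orthant if necessary to make it $4$-dimensional. Let $S_x$ be the barycentric subdivision of the boundary of its cross-section. Lemma~\ref{lem:slack}(a) embeds the link of $x$ in $S_x$.

If $\rk\bar A_x<4$, we orient $S_x$ arbitrarily. Otherwise, fix a generic $\theta\in\CC$, the same for all $x$. Call an ordered column basis $(j_1,\dots,j_4)$ of $\bar A_x$ \emph{positive} if $\theta\lc\det(p_{j_1},\dots,p_{j_4})$ has positive real part. This defines an orientation, because the ratio of these leading coefficients for two bases is the determinant of the real change of basis. A triangle $(F_1,F_2,F_3)$ of $S_x$ is a flag of faces of $C_x$. We declare it positively oriented if columns $j_m\in F_m\setminus F_{m-1}$ form a positive basis, where $F_0=\{0\}$ and $F_4=C_x$.

Now consider the edge $xx'$. If $k_1+k_2\le3$, its link consists of at most two isolated points, and the required homeomorphism exists trivially. Let $k_1+k_2=4$ and write $k=k_1$. By \eqref{eq:blocks}, $C_x$ has a face $F\cong C_1$ with quotient $C_2$, and $C_{x'}$ has a face $F'\cong C_2$ with quotient $C_1$. The triangles around $F$ and those around $F'$ both correspond to pairs of complete flags of $C_1$ and $C_2$. This identifies the two circles, and it is the identity on the link of the edge. The triangle $(F_1,F_2,F_3)$ with $F_k=F$ corresponds to $(F_{k+1},\dots,F_3,F',F_1,\dots,F_{k-1})$. The basis is shifted cyclically by $k$ steps, so its sign changes by $(-1)^k$. For each of $k=1,2,3$, the edges opposite to $F$ and $F'$ thus receive opposite orientations.
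\end{proof}

\subsection{Completion to a manifold}

We now fix a grading $\nu$ and a rotation system. The plan is to complete every vertex link to a $2$-sphere using new vertices, called \emph{labels}, and then to attach to $X$ one unbounded coordinate direction for each label.

A \emph{pair} consists of two points $q<q'\le q+\one$ of $\Lambda$, up to simultaneous translation by $\ZZ\one$. Its \emph{length} is $\nu(q')-\nu(q)$. No point lies strictly inside a pair of length $1$. At most two points lie strictly inside a pair of length $2$, and they are incomparable. An edge of $X$ has two pairs $(q,q')$ and $(q',q+\one)$, and its link is the join of their open intervals. We call the edge \emph{square} if the lengths are $2$ and $2$, and \emph{polygonal} if they are $1$ and $3$. Every triangle has exactly one square edge.

The rotation system places the link of each edge in a circle. We call the components of the complement \emph{gaps}. It also gives each triangle $xyz$ two well-defined sides, since the left of the arc $yz$ in $S_x$ is matched with the left of the arc $zx$ in $S_y$. A side is \emph{free} if it is not covered by a tetrahedron. The ends of the gaps of an edge are the free sides of the triangles containing it.

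\begin{const}[Labels]\label{const:labels}
Every label will belong to one pair.

\emph{Square edges.} For a square edge $e$, give each of its two pairs as many labels as are needed to have, together with its open interval, exactly two elements. Place the labels in the gaps so that the elements of the two pairs alternate around the circle. This extends the link of $e$ to a $4$-cycle $C_e$. Each free side of a triangle is \emph{marked} by the label next to it on the cycle of its square edge.

\emph{Polygonal edges.} For a polygonal edge $e$, place four labels in each gap. The two outer ones are the marks of the two free sides at its ends. The two inner ones are new labels of the pair of length $3$. If the link is empty, place three such new labels on the circle. This extends the link to a cycle $C_e$. Its labels are distinct, because different triangles containing $e$ have different square edges.

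\emph{Vertices.} In $S_x$, draw a thin triangle along each free side of each edge of the link of $x$, with the mark of that side as third vertex. Then fill the remaining angles at each vertex $x'$ of the link with triangles, so that the link of $x'$ becomes $C_{xx'}$. If $xx'$ is square and a gap contains only one label, this merges the tips of two thin triangles. We obtain a triangulated surface $N_x\subseteq S_x$. Its boundary edges are the edges of the cycles $C_{xx'}$ that join two labels. Each label occurs at most once. Indeed, all triangles of $X$ marked by a given label contain its square edge. So either $x$ lies on this edge and the occurrences have been merged, or $x$ lies in at most one of these triangles.

Finally, triangulate the closure of $S_x\setminus N_x$ so that its boundary is an induced subcomplex. Use new labels of the pair $(x,x+\one)$ as interior vertices. Call the resulting simplicial complex $\Delta_x$. It always contains the empty face.
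\end{const}

Let $U$ be the finite set of all labels. For $x\le x'\le x+\one$, let $U(x,x')$ be the set of labels of the pairs $(q,q')$ with $x\le q<q'\le x'$.

\begin{lemma}\label{lem:labels}
Let $x<x'<x+\one$.
\begin{enumerate}
\item[(a)] The labels on $C_{xx'}$ are $U(x,x')\cup U(x',x+\one)$, and the vertex set of $\Delta_x$ is $U(x,x+\one)$.
\item[(b)] Every face of $C_{xx'}$ consisting of labels is a face of $\Delta_x$. Every face of $\Delta_x$ contained in $U(x,x')$ is a face of $C_{xx'}$.
\item[(c)] Two labels of the same pair of length $2$ are not adjacent in $\Delta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a square edge, the first claim in (a) holds by definition. If $(q,q')$ has length $3$ and $q<z<q'$, then one of $(q,z)$ and $(z,q')$ has length $2$. Its labels are exactly the marks of the free sides of the triangle $qzq'$. This proves the first claim for polygonal edges, and the second claim follows.

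The first part of (b) is clear. Since the boundary of $\Delta_x$ is induced, a face with at least two vertices, all on the boundary, is an edge of some cycle $C_{xz}$. If $xz$ is polygonal, this edge contains a label of the pair of length $3$ of $xz$. If $xz$ is square, it joins a label of $(x,z)$ to a label of $(z,x+\one)$. This gives (c). Moreover, such an edge can lie in $U(x,x')$ only in the first case and only if $z=x'$, which gives the rest of (b).
\end{proof}

For each label $u$ fix a representative $(q,q')$ of its pair, and define $h_u(x)=\min_i(x_i-q'_i)$. The map $h=(h_u)\colon\Lambda\to\ZZ^U$ preserves minima and commutes with adding $\one$. If $u\in U(x,x+\one)$ and we translate its pair into $[x,x+\one]$, then for all $x'\in\Lambda$,
\begin{equation}\label{eq:h}
h_u(x')>h_u(x)\iff x'\ge q'.
\end{equation}
In particular, for $x\le x'\le x+\one$ we have
\begin{equation}\label{eq:h2}
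\begin{aligned}
U(x,x')&=\{u\in U(x,x+\one)\mid h_u(x')>h_u(x)\},\\
U(x',x+\one)&=\{u\in U(x',x'+\one)\mid h_u(x')=h_u(x)\}.
\end{aligned}
\end{equation}
We define
\[
\Lambda'=\{(x,h(x)+s)\mid x\in\Lambda,\ s\in\ZZ_{\ge0}^U,\ \supp s\in\Delta_x\}\subseteq\ZZ^d\times\ZZ^U .
\]

\begin{lemma}\label{lem:convex}
There is a tropical matrix $B$ with $\Lambda(B)=\Lambda'$ that contains $A$ as a submatrix.
\end{lemma}

\begin{proof}
We first show that $\Lambda'$ is closed under minima. The minimum of $(x,h(x)+s)$ and $(x',h(x')+s')$ has the form $(z,h(z)+s'')$ with $z=\min(x,x')$ and $s''\ge0$. If $x\le x'$, then $s''\le s$ and we are done, and likewise if $x'\le x$.

Let $x$ and $x'$ be incomparable, and let $s''_u>0$. If $h_u(x)<h_u(x')$, then $s_u>0$, and \eqref{eq:h} gives $x'\ge q'>x$, a contradiction. By symmetry $h_u(x)=h_u(x')$, and so $s_u$ and $s'_u$ are both positive. Hence one translate $(q,q')$ of the pair of $u$ lies in both $[x,x+\one]$ and $[x',x'+\one]$. This means that $x$ and $x'$ lie in $[q'-\one,q]$. That interval has length at most $2$, since $(q,q')$ has length at least $2$. As $x$ and $x'$ are incomparable, it has length exactly $2$, its bottom is $z$, and its top is the least upper bound of $x$ and $x'$. So all labels in $\supp s''$ belong to a single pair of length $2$ in $[z,z+\one]$. They lie in $\supp s$, so by Lemma~\ref{lem:labels}(c) there is at most one of them. Hence $\supp s''\in\Delta_z$.

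For each vertex $x$ of $X$ and each $M\in\Delta_x$, take the vector $(x,h(x))$ and replace its coordinates in $M$ by $\infty$. Let $B$ have these columns, together with $(x,h(x))$ for each column $x$ of $A$. In a combination $B\odot c$ we may replace $\infty$ by a large integer, so $\Lambda(B)\subseteq\Lambda'$. Conversely, $(x,h(x)+s)$ is the minimum over $m\ge0$ of $m\one$ plus the vector given by $x$ and $M=\{u\mid s_u>m\}$.
\end{proof}

\begin{prop}\label{prop:completion}
$B$ is a Steinitz matrix.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:triangulation}, we must show that $[w,w+\one]\subseteq\Lambda'$ is the face lattice of a $3$-polytope for each $w=(x,h(x)+s)\in\Lambda'$.

First let $s=0$. By \eqref{eq:h2}, the interval consists of the points
\[
\langle x',M\rangle=(x',h(x')+e_M)\quad\text{with}\quad x\le x'\le x+\one,\quad M\in\Delta_{x'},\quad M\subseteq U(x',x+\one),
\]
and
\begin{equation}\label{eq:order}
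\langle x',M\rangle\le\langle x'',M'\rangle\iff x'\le x''\text{ and }M\subseteq M'\cup U(x',x'').
\end{equation}
If $x<x'<x+\one$, then Lemma~\ref{lem:labels}(b), applied at $x'$, shows that the possible $M$ are the faces of $C_{xx'}$ contained in $U(x',x+\one)$. We associate a cell in the triangulated sphere $S_x=N_x\cup\Delta_x$ with each proper element $\langle x',M\rangle$, according to the value of $\nu(x')-\nu(x)$:
\begin{itemize}
\item[$0$:] the simplex $M$ of $\Delta_x$;
\item[$1$:] the simplex $\{x'\}\cup M$;
\item[$2$:] the path $a\,x'\,a'$ if $M=\emptyset$, and the cone over this path with apex $u$ if $M=\{u\}$, where $a,a'$ are the two vertices of $C_{xx'}$ that belong to the pair $(x,x')$;
\item[$3$:] the star of $x'$, which is a disk bounded by $C_{xx'}$.
\end{itemize}
Each open simplex of $S_x$ lies in the interior of exactly one of these cells. Namely, $x'$ is its greatest vertex in $\Lambda$ (or $x$ if it has none), and $M$ is its set of labels outside $U(x,x')$. By Lemma~\ref{lem:labels}, the boundary of the cell of $\langle x'',M'\rangle$ is the union of the cells of the elements below it in \eqref{eq:order}. So the proper part of $[w,w+\one]$ is the face poset of a regular cell decomposition of $S_x$, and (S1) applies.

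Now let $M_0=\supp s\ne\emptyset$ and $w_0=(x,h(x))$. We claim that for every set $T$ of coordinates,
\begin{equation}\label{eq:product}
w+e_T\in\Lambda'\iff w_0+e_{T\cup M_0}\in\Lambda' .
\end{equation}
Both vectors have the same first block $x'$, and we may assume $x'\in\Lambda$. Write them as $(x',h(x')+s')$ and $(x',h(x')+s^0)$. The vectors $s'$ and $s^0$ agree outside $M_0$. Put $N=M_0\cap U(x,x')$. By \eqref{eq:h2}, both vectors are positive on $M_0\setminus N$, while on $N$ we have $s^0=0\le s'$. So with $M=\supp s^0$,
\[
M\subseteq\supp s'\subseteq M\cup N .
\]
This proves the implication from left to right. For the converse, suppose that $\langle x',M\rangle$ lies in $[w_0,w_0+\one]$. We need $M\cup N\in\Delta_{x'}$, which is clear if $x'=x$ or $x'=x+\one$. Otherwise, by Lemma~\ref{lem:labels}(b), $N$ and $M$ are faces of $C_{xx'}$ that lie in $U(x,x')$ and $U(x',x+\one)$, respectively. If $xx'$ is polygonal, one of them is empty. If it is square, each has at most one element, and labels of different pairs are adjacent. In both cases $M\cup N$ is a face of $C_{xx'}$, and hence of $\Delta_{x'}$. This proves \eqref{eq:product}.

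By \eqref{eq:product}, the interval $[w,w+\one]$ is the product of the Boolean lattice on $M_0$ with the interval above $\langle x,M_0\rangle$ in $[w_0,w_0+\one]$. The element $\langle x,M_0\rangle$ has rank $|M_0|$ in that face lattice. So the product is the face lattice of an iterated pyramid over a face figure, of dimension $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:necessity} gives (i)$\Rightarrow$(iv). Lemma~\ref{lem:convex} and Proposition~\ref{prop:completion} give (iv)$\Rightarrow$(v). Theorem~\ref{th:steinitz} gives (v)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

An embedding in $\RR^3$ induces a rotation system, so (iii) implies (iv). Conversely, if (iv) holds, then $x\mapsto(x,h(x))$ embeds $X$ as a subcomplex of the $3$-manifold $X(B)$. A regular neighbourhood of $X$ is a compact contractible $3$-manifold. It is a ball by Perelman's proof of the Poincar\'e conjecture \cite{MT}, so (iii) holds.
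\end{proof}

A grading is a solution of a system of difference inequalities, and embeddability of simply connected $2$-complexes in $\RR^3$ is decidable in polynomial time \cite{FT}. This yields the following result, whose proof is in Appendix~\ref{sec:appendix}.

\begin{corollary}\label{cor:algorithm}
Membership of an integer matrix in $\Tp4$ can be decided in time polynomial in $d$, $n$ and $\max_{i,j}|a_{ij}|$.
\end{corollary}

\begin{question}
Is there also a polynomial-time algorithm when the entries are written in binary?
\end{question}

\section{Higher rank and generators of positivity}\label{sec:higher}

In this section, we show that our results do not extend to rank $5$, and we determine when the minors alone detect positivity. Both statements use $0/1$-matrices.

For a $0/1$-matrix $Z$ without zero rows, let $m(Z)$ be the least rank of a nonnegative real matrix with support $Z$. Let $A(Z)$ be obtained from $Z$ by exchanging zeros and ones. Then
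\begin{equation}\label{eq:zero-one}
A(Z)\in\Tp r\iff m(Z)\le r .
\end{equation}
Indeed, setting $t=0$ in a positive lift gives a nonnegative real matrix with support $Z$. Conversely, we can lift such a matrix by adding $t$ times the sum of its columns to each column. Note also that $m(Z\oplus(1))=m(Z)+1$.

\subsection{Rank five and beyond}

The following is a direct consequence of the theory of $4$-polytopes. Part (b) is essentially contained in \cite{Fang}.

\begin{prop}\label{prop:higher}
Let $r\ge5$.
\begin{enumerate}
\item[(a)] Deciding whether a $0/1$-matrix lies in $\Tp r$ is hard for the existential theory of the reals.
\item[(b)] Some $0/1$-matrix in $\Tp r$ has no positive lift of rank at most $r$ over $\QQ(t)$.
\item[(c)] Some tropical matrix $A$ with $X(A)\cong\RR^{r-1}$ has no positive lift of rank at most $r$.
\end{enumerate}
\end{prop}

\begin{proof}
By passing to $Z\oplus(1)$ it suffices to treat $r=5$. Richter-Gebert \cite{RG} proved that deciding whether a finite lattice is the face lattice of a $4$-polytope is hard for the existential theory of the reals, and that some $4$-polytopes have no rational realization. In polynomial time we can reject all lattices except those that satisfy the hypothesis of Lemma~\ref{lem:slack}(b) with $k=5$ and equal $\cL(Z)$, where $Z$ is their atom--coatom nonincidence matrix. By Lemma~\ref{lem:slack}, such a lattice is a face lattice if and only if $m(Z)\le5$. So (a) follows from \eqref{eq:zero-one}. For (b), a lift over $\QQ(t)$ would give a rational slack matrix at $t=0$.

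For (c), let $\cL(Z)$ be the face lattice of a non-polytopal simplicial $3$-sphere. Let $A$ be $0$ on the support of $Z$ and $\infty$ elsewhere. Then $X(A)$ is the open cone over this sphere, and $m(Z)>5$.
\end{proof}

\subsection{Minors}

The $(r+1)\times(r+1)$-minors are positive-tropical generators if the following holds: a matrix lies in $\Tp r$ whenever, in each of its $(r+1)\times(r+1)$-submatrices, the minimum weight is attained by permutations of both signs.

\begin{theorem}\label{th:minors}
Let $1\le r<\min(d,n)$. The $(r+1)\times(r+1)$-minors of a $d\times n$-matrix are positive-tropical generators if and only if $r\le2$, or $d=n=r+1$, or $r=3$ and $\min(d,n)=4$.
\end{theorem}

\begin{proof}
The case $r=1$ is trivial, and the cases $r=2$ and $d=n=r+1$ are in \cite{BLS}.

Let $r=3$ and $d=4$, and let $A$ be an integer matrix satisfying the condition on its minors. As all maximal minors are tropically singular, the columns lie on a tropical hyperplane \cite{DSS}. So there is a scaling, which we may take to be $(0,0)$, whose pattern has at least two ones in each column. View the supports of these columns as the edges of a hypergraph on $[4]$.

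Suppose some partition $[4]=I\sqcup I'$ splits every edge. Then each column lifts to a positive solution of $\sum_{i\in I}p_i=\sum_{i\in I'}p_i$, so $A\in\Tp3$. Otherwise each of the three partitions into two pairs has a part that is an edge. Up to symmetry, we get the edges $12,13,23$ or the edges $12,13,14$. In the first case, take a fourth column whose support contains $4$. In the second case, the partition $1\,|\,234$ gives an edge inside $234$, which either leads to the first case or equals $234$. Either way we have four columns that support at least one permutation, and only permutations of one sign. This contradicts the condition on the minors.

For the remaining cases, call $Z$ \emph{$r$-critical} if it has at least $r+2$ rows, $m(Z)=r+1$, and deleting any row lowers $m$. By \eqref{eq:zero-one}, the matrix $A(Z)$ then lies outside the positive part, while each of its $(r+1)\times(r+1)$-submatrices has a singular positive lift. This persists when we repeat rows or columns of $A(Z)$, or transpose it. If $Z$ is $r$-critical, then $Z\oplus(1)$ is $(r+1)$-critical. So it suffices to show that $Z_3$ is $3$-critical and $Z_4$ is $4$-critical, where
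\[
Z_3=\begin{pmatrix}0&0&1&1&1\\1&0&0&1&1\\1&1&0&0&1\\0&1&1&0&1\\1&1&1&1&0\end{pmatrix},\qquad
Z_4=\begin{pmatrix}1&1&0&0&0\\0&0&1&1&0\\1&0&1&0&1\\1&0&0&1&1\\0&1&1&0&1\\0&1&0&1&1\end{pmatrix}.
\]

Suppose $(\ell_i(p_j))$ is nonnegative of rank at most $3$ with support $Z_3$. By Lemma~\ref{lem:slack}(b), its upper left $4\times4$-block is a slack matrix of a quadrilateral. So $p_5$ is a nonzero nonnegative combination of $p_1,\dots,p_4$, contradicting $\ell_5(p_5)=0$. Without the last row, the pattern is realized in rank $3$ by a quadrilateral with an interior point. Without one of the other rows, it is realized by the vertices of a pentagon, three consecutive sides, and a line touching only the remaining vertex.

Let $z$ lie in the kernel of a nonnegative matrix with support $Z_4$, with $z_5\ge0$. By the first two rows, one of $z_1,z_2$ and one of $z_3,z_4$ is nonnegative. The row containing these two and $z_5$ forces all three to vanish, and then $z=0$. So $m(Z_4)=5$. After deleting the first row, we can choose the entries so that $(-1,-1,1,-1,1)$ lies in the kernel. After deleting the third row, we can do the same with $(1,-1,1,-1,1)$. The other rows are symmetric to these.
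\end{proof}

\begin{example}[A tropical basis that does not generate the positive part]
The $4\times4$-minors of a $5\times5$-matrix form a tropical basis \cite{CJR}. The matrix $A(Z_3)$ shows that they are not positive-tropical generators.
\end{example}

\appendix

\section{Additional proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:triangulation}]
In a scaling we have $x=A\odot(-y)$, and $y$ is determined by $y_j=\min_i(a_{ij}-x_i)$. Conversely, let $x=A\odot c$ and define $y$ by this formula. Then $-y\le c$, so $x=A\odot(-y)$ and $(x,y)$ is a scaling.

If $x\le A\odot c\le x+\one$ with $c\in\ZZ^n$, then $c\ge-y$. Hence $A\odot c=x+e_S$, where $S$ is the intersection of the zero sets of the columns of $Z_x$ indexed by $J=\{j\mid c_j=-y_j\}$. Every $J$ occurs, for $c=-y+e_{[n]\setminus J}$.

Triangulate $\RR^d/\RR\one$ by the hyperplanes $x_i-x_k\in\ZZ$. Its simplices are the chains $x_0<\dots<x_k<x_0+\one$ in $\ZZ^d$. The smallest simplex containing $A\odot c$ has the vertices $\lfloor A\odot c+\theta\one\rfloor=A\odot\lfloor c+\theta\one\rfloor$ for $\theta\in\RR$, and these lie in $\Lambda(A)$. Conversely, each simplex is the tropical convex hull of its vertices.
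\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
(a) The set $S$ is recovered from its face as the intersection of the zero sets of the columns lying on that face.

(b) The embedding in (a) forces $\dim C=k$, and it maps maximal chains to complete flags of faces. By the assumption on intervals of length $2$, the set of flags obtained in this way is closed under exchanging one face. Any two complete flags of $C$ are connected by such exchanges, so the embedding is onto. Hence every facet of $C$ is cut out by a coordinate, and $C$ consists of all nonnegative vectors in its span.

(c) Take a pointed cone in $\RR^k$ whose face lattice is anti-isomorphic to $\cL(Z)$. Let $p_j$ lie in the relative interior of the face given by the zero set of column $j$. Let $\ell_i$ be nonnegative on the cone and vanish exactly on the face given by the least element of $\cL(Z)$ containing $i$. Then $(\ell_i(p_j))$ has support $Z$. Every coatom is the zero set of a column, and every atom is the least element containing some row. So all extreme rays and all facets occur.
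\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Let $\alpha=\max|a_{ij}|$. If $A$ has a grading, then all chains in $\cL(Z_x)$ have length at most $4$. So $\emptyset$ is the intersection of the zero sets of at most four columns, and $x$ is a tropical combination of these columns with coefficients $-y_j$. The coefficients differ by at most $2\alpha$. Hence $X$ has at most $n^4(4\alpha+1)^3$ vertices. We generate the vertices by repeatedly taking minima with translates of columns, and reject if this bound is exceeded. The conditions on a grading are difference inequalities between its values at one representative of each vertex, so the Bellman--Ford algorithm decides whether a grading exists. If it does, then $\dim X\le3$.

Next, split $X$ into blocks at its cut vertices. If $X$ embeds in $\RR^3$, then so does each block, and the link of a cut vertex contains no nonzero $2$-cycle mod $2$. Conversely, these two conditions give a rotation system, because at a cut vertex the links of the blocks can be drawn in disjoint disks. The second condition is linear algebra.

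Each block is contractible and has no cut vertex. By \cite[Section~12]{MSTW}, it embeds in $\RR^3$ if and only if the $2$-skeleton of its barycentric subdivision does. This $2$-complex is simply connected, so it embeds in $\RR^3$ if and only if it embeds in some orientable $3$-manifold. The latter is decidable in polynomial time by \cite{FT}. Theorem~\ref{th:main} completes the proof.
\end{proof}

\end{document}
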